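\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dnorm}{\|\cdot\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{The Sharp Number of Neighbors for Stable\\ Numerical Differentiation Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
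\maketitle

\begin{abstract}
We determine how many nearest neighbors a polynomially exact numerical differentiation
formula in two or more variables needs if its weights are to stay bounded as the order grows.
On Poisson centers, and on grids with arbitrarily small random perturbations, $\kappa$ times the
dimension of the polynomial space suffices for every $\kappa>1$, whereas no formula exists with
fewer centers than this dimension. The bounds hold in probability, uniformly in the order, and are
attained by weighted least squares. On arbitrary centers with fill distance $h$, the critical
stencil radius for order $q$ lies between $(q-1)h$ and $qh$. The results give consistency
estimates for meshless finite difference methods with constants independent of the order.
\end{abstract}

\section{Introduction}

Let $D=\sum_{|\alpha|\le k}c_\alpha\partial^\alpha$ be a linear differential operator in $d\ge2$
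variables that has order $k$ at a point $z$. Meshless finite difference methods replace it by formulas
\begin{equation}\label{ndif}
Df(z)\approx\sum_{j=1}^N w_jf(x_j)
\end{equation}
on a set $X=\{x_1,\dots,x_N\}$ of irregular centers near $z$. Such a formula is \emph{exact of order
$q$} if equality holds on the space $\Pi^d_q$ of polynomials of total degree less than $q$.
Davydov and Schaback \cite{DS} proved that in this case, for $k<r\le q$,
\begin{equation}\label{err}
\Big|Df(z)-\sum_{j=1}^Nw_jf(x_j)\Big|\le\|w\|_{1,r}\,|f|_{\infty,r,\Omega},
\qquad \|w\|_{1,\mu}:=\sum_{j=1}^N|w_j|\,|x_j-z|^\mu .
\end{equation}
Here $\Omega$ is a convex domain containing $z$ and $X$, and $|f|_{\infty,r,\Omega}$ is a seminorm of
$W^r_\infty(\Omega)$ that includes the Taylor factor $1/r!$. They also identified the least possible
size of the weights with a \emph{growth function},
\begin{equation}\label{dual}
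\rho_{q,D}(z,X,\dnorm):=\sup\{Dp(z):p\in\Pi^d_q,\ \|p|_X\|^*\le1\}
=\inf\{\|w\|:\text{\eqref{ndif} is exact of order }q\},
\end{equation}
where $\dnorm^*$ is dual to the seminorm $\dnorm$. Formulas attaining the infimum are called
\emph{minimal}. Estimates of $\rho_{q,D}$ itself are left aside in \cite{DS}.

This leaves open the first question that arises in an implementation: how many neighbors of $z$
are needed for order $q$? Counting equations suggests $N\ge\dim\Pi_q^d\sim q^d/d!$. A rule of thumb,
which comes from experiments with polyharmonic kernels \cite{BFFB}, is $N\approx2\dim\Pi^d_q$.
The available theory asks for much more. The standard construction of stable local polynomial
reproductions \cite[Theorem~3.14]{We} uses a radius of order $q^2$ times the fill distance, hence
about $q^{2d}$ centers. For uniform random centers in a ball, the criterion of \cite{CDL} requires
$N$ of order $q^{d+1}\log q$, and the analysis of moving least squares on random centers in
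\cite{TAS} concerns a fixed order. A linear number of samples suffices if they are drawn from a special
density and then subsampled \cite{DC}, but nearest neighbors offer no such freedom.

These arguments control polynomials on the whole stencil domain. For this the centers must cluster at its
boundary, see \cite{BO} and the recent study \cite{Hu}, and with $N=\mathcal O(q^d)$ evenly spread
centers the constant of such a bound grows exponentially (Remark~\ref{runge}). A differentiation
formula, however, only needs control at $z$. For equally spaced points in one variable, Rakhmanov
\cite{Ra07} proved that polynomials do stay bounded near the midpoint whenever the number of points
exceeds the degree by a fixed factor. In this paper we prove that the same threshold holds in
every dimension for the two standard models of irregular centers: Poisson processes and randomly
perturbed grids, such as those used in the experiments of \cite{ADMS}.

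\begin{definition}\label{model}
Let $0<\lambda\le1$, and let $\psi$ be a bounded probability density on $\RR^d$ with compact support.
Let $\xi_j$, $U_j$, $j\in\ZZ^d$, be independent, where $\xi_j$ has density $\psi$ and $U_j$ is uniform on
$[0,1]$. The set $\{h(j+\xi_j):U_j\le\lambda\}$ is a \emph{perturbed grid} with spacing $h$. We call
$j$ the \emph{site} of the center $h(j+\xi_j)$, and say that $j$ is \emph{retained} if $U_j\le\lambda$.
\end{definition}

Our main result, Theorem~\ref{main}, says that for any $\kappa>1$ the
$N=\lceil\kappa\dim\Pi^d_q\rceil$ nearest neighbors of $z$ in a perturbed grid, or in a Poisson
process of intensity $h^{-d}$, carry a formula of order $q$ for $\partial^\alpha$ with
\begin{equation}\label{goal}
\sum_{j=1}^N|w_j|\big(1+|x_j-z|/h\big)^\mu\le Ch^{-|\alpha|}.
\end{equation}
This holds for any fixed $\mu\ge0$ with probability as close to one as desired, and
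\emph{$C$ is independent of $q$}. With $N<\dim\Pi^d_q$ there is almost surely no formula at all.
Thus the count of equations gives the true threshold for stability. The support of $\psi$ may be arbitrarily small,
although the statement fails for the unperturbed grid. For deterministic centers we find the sharp
stencil radius in terms of the fill distance, with explicit constants.

The proof of \eqref{goal} rests on a radial weight whose equilibrium distribution is uniform on
the ball, and which turns out to be largest at the center. Its role is that of the constrained
equilibrium problem of \cite{Ra96} in one variable. The construction uses the representation of
equilibrium measures as mixtures of arcsine laws \cite{BR}. The use of determinants and of their
convexity with respect to the weight follows ideas from the theory of Fekete points \cite{BBW}.

Section~\ref{arb} deals with arbitrary centers. The weight is constructed in Section~\ref{weight}.
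It yields a bound $e^{o(q)}$ on random centers in Section~\ref{subexp}, which is improved to a constant
in Section~\ref{unif}. Section~\ref{appl} discusses applications and limitations.

We write $\cP_n=\Pi^d_{n+1}$ and $M=\dim\cP_n$. The closed ball of radius $R$ about the origin is $B_R$,
we put $B=B_1$, and $m$ is Lebesgue measure normalized by $m(B)=1$. For a set, $|E|$ is its measure
or its cardinality. Positive constants $c,C$ never depend on the polynomial degree.

\section{Formulas on Arbitrary Centers}\label{arb}

Glazyrin, Karasev and Polyanskii \cite{GKP} proved that for every nonzero polynomial of degree $n$
some point of $B$ has distance at least $1/n$ from its zeros. We make this quantitative by
combining their multiplier with the argument behind Beurling's sampling theorem \cite{Be}.

\begin{lemma}\label{cos}
Let $F$ be a real entire function of exponential type at most $\pi$ that tends to zero on the real axis,
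with $F(0)=\max_\RR|F|=1$. Then $F(t)>\cos\pi t$ for $0<|t|\le1/2$.
\end{lemma}

\begin{proof}
The classical inequality $F'^2+\pi^2F^2\le\pi^2$ \cite[Section~11.4]{Bo} shows that $\arccos F$ has
Lipschitz constant at most $\pi$. Hence $\arccos F(t)\le\pi|t|$. Equality at some $t\ne0$ would force
$F(t)=\cos\pi t$ on an interval, and hence everywhere.
\end{proof}

Let $C_k$ be the $k$-th derivative of $e^t/(2-\cosh t)$ at $0$, so that $C_0=C_1=1$ and $C_2=2$.

\begin{theorem}\label{det}
Let $q>k=|\alpha|$, and assume that each point of $z+B_R$ is within distance $h$ of $X$. If $R>qh$, then
\[
\rho_{q,\partial^\alpha}(z,X,\dnorm_1)\le\frac{C_k\,\sigma^k}{\cos\sigma h},\qquad
\sigma:=\frac{\pi q}{2R}.
\]
If $R<(q-1)h$, then some such $X$ admits no formula of order $q$ for $D$.
\end{theorem}

\begin{proof}
We may assume $z=0$ and $R=q/2$, so that $\sigma=\pi$ and $h<1/2$. The function
\[
G(r)=\frac{\Gamma(\frac{q+1}2)^2}{\Gamma(\frac{q+1}2+r)\Gamma(\frac{q+1}2-r)}
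=c_q\int_{-\pi}^\pi\cos^{q-1}(t/2)\cos rt\,dt
\]
is even and of type $\pi$, with $G(0)=1$ and $|G^{(i)}|\le\pi^i$ on $\RR$ for $i\ge0$. It is
$\mathcal O(|r|^{-q})$ on $\RR$ and vanishes at $\frac{q+1}2+i$, $i=0,1,\dots$.
For $0\ne p\in\Pi^d_q$ put $F(x)=p(x)G(|x|)$. On each real line $F$ is entire of type at most $\pi$
and tends to zero. Let $|F|$ attain its maximum at $x_0$. By Lemma~\ref{cos}, $F$ has no zero within distance
$1/2$ of $x_0$, so $|x_0|<R$. Hence $|x_j-x_0|\le h$ for some $j$, and the same lemma gives
$|F(x_0)|\cos\pi h\le|F(x_j)|\le\max_X|p|$.

For a unit vector $v$ we have $p(tv)=F(tv)/G(t)$. Bernstein's inequality for $F$ and the
bounds for $G^{(i)}(0)$ give $|\partial_v^kp(0)|\le C_k\pi^k|F(x_0)|$. The same bound holds for
$\partial^\alpha p(0)$ by Banach's theorem that a symmetric multilinear form on a Euclidean space
attains its norm on the diagonal.

For the second claim take $h'<h$ with $R<(q-1)h'$, and $q-1$ parallel hyperplanes at spacing $2h'$,
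centered at the origin. Their union is the zero set of a polynomial $g(v\cdot x)$ of degree $q-1$.
Choose $v$ so that the principal symbol of $D$ at $z$ does not vanish at $v$. For
$p(x)=g(v\cdot x-\tau)$, the number $Dp(0)$ is a nonzero polynomial in $\tau$. Take a small $\tau$ with
$Dp(0)\ne0$, and let $X$ be a sufficiently dense finite set of zeros of $p$.
\end{proof}

Only centers within distance $R+h$ of $z$ are used. For example, $R=3qh/2$ gives the bound
$2C_k(\pi/3h)^k$ for all $q$ and $d$, and on quasi-uniform centers $N=\mathcal O(\dim\Pi^d_q)$.

\section{A Weight with Uniform Equilibrium Distribution}\label{weight}

Put $\gamma=d/2$. Under $m$ the variable $s=|x|^2$ has density $\gamma s^{\gamma-1}$ on $[0,1]$.
For $0<a<b<1$ we use the probability measures
\[
\omega=\frac{ds}{\pi\sqrt{(s-a)(b-s)}},\qquad \hat\omega=\frac{\sqrt{ab}}{s}\,\omega
\qquad\text{on }[a,b].
\]
They are the harmonic measures of $[a,b]$ seen from $\infty$ and from $0$, respectively.

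\begin{lemma}\label{intervals}
There are smooth functions $0<a(t)<b(t)<1$ on $(0,1)$, with a common limit $s_*\in(0,1)$ as
$t\to1$, such that
\begin{equation}\label{ab}
a'/a\ge2/t,\qquad b'<0,\qquad a\ge ct^2,\qquad b-a\ge c\sqrt{1-t},
\end{equation}
and the measures $\hat\omega_t$ of the intervals $[a(t),b(t)]$ satisfy
\begin{equation}\label{mix}
d\int_0^1\hat\omega_t\,t^{d-1}\,dt=\gamma s^{\gamma-1}ds .
\end{equation}
\end{lemma}

\begin{proof}
\emph{A curve of intervals.} The function $H(s)=\mathrm{p.v.}\int_0^1\frac{\sigma^\gamma d\sigma}{s-\sigma}$
satisfies $sH'=\gamma H+1/(1-s)$, as the substitution $\sigma=sv$ shows. Hence $s^{-\gamma}H$ increases on
$(0,1)$ from $-\infty$ to $\infty$. Let $s_*$ be its zero. Write $\av g=\int g\,d\omega$ and
$\Delta(\sigma)=(\sigma-a)(\sigma-b)$. The principal value of $\av{1/(s-\sigma)}$ is $\Delta^{-1/2}$, $0$ and
$-\Delta^{-1/2}$ for $\sigma$ to the left of, inside, and to the right of $[a,b]$. Therefore
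\[
\av H=I_--I_+,\qquad I_-=\int_0^a\frac{\sigma^\gamma d\sigma}{\sqrt\Delta},\qquad
I_+=\int_b^1\frac{\sigma^\gamma d\sigma}{\sqrt\Delta}.
\]
For a fixed ratio $r=a/b$, the quantity $b^{-\gamma}I_-$ is constant, while $b^{-\gamma}I_+$ decreases
in $b$ from $\infty$ to $0$ with nonzero derivative. So $\av H=0$ defines a smooth curve $(a,b)$
parametrized by $r\in(0,1)$, on which $a<s_*<b$. On this curve put
\[
T=\av{sH}=\av{(s-s_*)H}>0,\quad \theta=1-(\gamma+1)T,\quad
\chi=\sqrt{(1-a)(1-b)},\quad y=\frac{\chi}{1-a}.
\]
Then $\theta<1$ and $\chi<y<1$. Evaluating $T=\av{(s-a)H}$ in the same way as $\av H$ gives
\[
\theta=(\gamma+1)\int_{[0,a]\cup[b,1]}\frac{|\sigma-a|\,\sigma^\gamma d\sigma}{\sqrt\Delta}
\le2(\gamma+1)I_- .
\]
As $r\to0$ we thus have $a\to0$ and $0<\theta=\mathcal O(a^{\gamma+1/2})$, and $b\to1$ because
$I_+=I_-\to0$. As $r\to1$, both $a$ and $b$ tend to $s_*$.

\emph{Monotonicity.} Since $\av{1/(1-s)}=1/\chi$, the equation for $H$ and an integration by parts give
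\[
\av{sH'}=1/\chi,\qquad\av{s^2H'}=\gamma T+1/\chi-1,\qquad\av{(s-a)(b-s)H'}=T .
\]
Hence $ab\av{H'}=\theta+(a+b-1)/\chi$. Using also $(sH)'=(\gamma+1)H+1/(1-s)$, we find
\[
a\av{(b-s)H'}=\av{(b-s)(sH)'}=\theta-y,\qquad
b\av{(s-a)H'}=\av{(s-a)(sH)'}=1/y-\theta .
\]
For any smooth $g$ we have $(b-a)\partial_a\av g=\av{(b-s)g'}$ and $(b-a)\partial_b\av g=\av{(s-a)g'}$.
Denoting $d/dr$ by a dot and differentiating $\av H=0$ and $T=\av{sH}$, we obtain
\begin{equation}\label{ode}
(\theta-y)\frac{\dot a}a=-\Big(\frac1y-\theta\Big)\frac{\dot b}b=\frac{\dot\theta}{\gamma+1}.
\end{equation}
Since $\dot a/a-\dot b/b=1/r$, it follows that $(1/y-y)\dot a/a=(1/y-\theta)/r$, so $\dot a>0$.
Near $r=1$ we have $1-\theta=\mathcal O((b-a)^2)$ and $1-y\ge(b-a)/2$, so $\theta>y$ there.
At any zero of $\theta-y$, \eqref{ode} gives $\dot\theta=\dot b=0$, hence $\dot y>0$. Thus $\theta-y$ could only
cross zero downwards, and it is positive for all $r$. Consequently $\dot b<0$, and $\theta$ increases from
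$0$ to $1$.

\emph{The mixture.} For $\zeta\notin[a,b]\cup\{1\}$, with $\sqrt{\Delta(\zeta)}\sim\zeta$ at infinity, we have
\begin{equation}\label{lax}
\partial_r\frac{\chi/(1-\zeta)-\theta}{\sqrt{\Delta(\zeta)}}
=\frac{\dot\theta}{\gamma+1}\,(\zeta\partial_\zeta-\gamma)\frac1{\sqrt{\Delta(\zeta)}} .
\end{equation}
Indeed, after multiplication by $\sqrt\Delta$ both sides are rational in $\zeta$ and equal $-\dot\theta$ at
infinity. Their simple poles at $a$ and $b$ have equal residues by \eqref{ode}, and the pole of the left side at $1$
cancels by the definition of $\chi$. Integration over $r$ gives
$(\zeta\partial_\zeta-\gamma)\int_0^1\Delta^{-1/2}d\theta=(\gamma+1)/(1-\zeta)$ for $|\zeta|>1$.
Since $\Delta(\zeta)^{-1/2}=\av{1/(\zeta-s)}$, the $i$-th moment of the measure $\int_0^1\omega\,d\theta$ is
$(\gamma+1)/(i+\gamma+1)$. So this measure is $(\gamma+1)s^\gamma ds$.

Finally define $t>0$ by $t^d=(\theta-\chi)/\sqrt{ab}$. Then $t^d=\mathcal O(a^\gamma)$ as $r\to0$, and $t\to1$
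as $r\to1$. At $\zeta=0$, \eqref{lax} reads
\[
\partial_r(t^d)=\frac{\gamma}{\gamma+1}\frac{\dot\theta}{\sqrt{ab}} .
\]
Hence $t$ increases from $0$ to $1$ and may serve as the parameter, \eqref{mix} holds, and
$1-t\le C(1-\theta)\le C(b-a)^2$ near $t=1$. Moreover,
$2\dot t/t=\dot\theta/((\gamma+1)(\theta-\chi))\le\dot a/a$ by \eqref{ode}, since $\chi<y$.
\end{proof}

We now set
\[
\nu_t=\frac12\int_t^1\hat\omega_\tau\,d\tau,\qquad Q(s)=\int\log|s-\sigma|\,d\nu_0(\sigma).
\]

\begin{lemma}\label{field}
The function $Q$ is continuous and nondecreasing on $[0,1]$. For $0<t<1$, the measure $\nu_t$ is the
unique maximizer of
\[
E_t(\nu)=\iint\log|s-\sigma|\,d\nu(s)\,d\nu(\sigma)+\int\big(t\log s-2Q(s)\big)\,d\nu(s)
\]
among positive measures of mass $(1-t)/2$ on $[0,1]$.
\end{lemma}

\begin{proof}
The potential $V_\tau(s)=\int\log|s-\sigma|\,d\hat\omega_\tau(\sigma)$ equals
$\log s+g_\tau(s)-g_\tau(\infty)$, where $g_\tau$ is the Green function of the complement of
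$[a,b]=[a(\tau),b(\tau)]$ with pole at $0$. Here
$g_\tau(\infty)=\log\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}$. By the minimum principle,
$\log(a(b-a)/4)\le V_\tau\le0$ on $[0,1]$. So $Q=\frac12\int_0^1V_\tau\,d\tau$ is continuous by \eqref{ab} and dominated
convergence. Next,
\[
Q(s)-\int\log|s-\sigma|\,d\nu_t(\sigma)-\frac t2\log s=\frac12\int_0^t\big(g_\tau(s)-g_\tau(\infty)\big)\,d\tau .
\]
The intervals are nested, so the right side attains its minimum everywhere on $\supp\nu_t$. These are
Frostman's conditions, which characterize the unique maximizer \cite[Theorems~I.1.3 and~I.3.3]{ST}.

To prove monotonicity, fix $s\in(0,1)$ and put $P=1-s/a(\tau)$, $S=1-s/b(\tau)$. The Cauchy transform of
$\hat\omega_\tau$ gives $sV_\tau'(s)=1-(PS)^{-1/2}$ if $s<a(\tau)$, and $sV'_\tau(s)\ge1$ for almost all other $\tau$.
On the interval where $a(\tau)>s$, consider $W(\tau)=\tau\sqrt{P/S}$. By \eqref{ab},
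$\partial_\tau P\ge2(1-P)/\tau$ and $\partial_\tau S\le0$, so
\[
W'\ge\frac W\tau\Big(1+\frac{1-P}P\Big)=\frac1{\sqrt{PS}} .
\]
Since $W\ge0$ and $W\to1$ as $\tau\to1$, the integral of $(PS)^{-1/2}$ over this interval is at most $1$.
Therefore $\int_0^1V'_\tau(s)\,d\tau\ge0$. The $V_\tau$ are absolutely continuous, and Fubini's theorem shows that
$Q$ is nondecreasing.
\end{proof}

Thus $u(x):=Q(|x|^2)-Q(0)$ is continuous on $B$, and
\begin{equation}\label{umin}
u\ge0,\qquad u(0)=0 .
\end{equation}
Let $e_1,\dots,e_M$ be an orthonormal basis of $\cP_n$ for the norm
$\|p\|_u^2=\int_Bp^2e^{-2nu}dm$. For a set $Y$ of $M$ points in $B$ define the square matrix
$\Phi(Y)=[e_i(y)e^{-nu(y)}]_{y\in Y,\,i\le M}$.

\begin{proposition}\label{fekete}
There are sets $S_n$ of $M$ points in the interior of $B$ such that $|\det\Phi(S_n)|\ge1$ for large $n$, and
$M^{-1}\sum_{x\in S_n}\delta_x\to m$ weakly.
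\end{proposition}

\begin{proof}
We first show that $\beta_n:=M^{-1}\sum_ie_i^2e^{-2nu}m$ tends weakly to $m$. This measure does not depend
on the basis. Use the products of homogeneous harmonic polynomials of degree $l\le n$ with polynomials in
$s=|x|^2$ of degree at most $(n-l)/2$, orthogonal for the weight $s^{l+\gamma-1}e^{-2nQ(s)}$.
Then $\beta_n$ is rotation invariant, and its image under $s$ is $M^{-1}\sum_lN_l\beta_{n,l}$. Here
$N_l\sim2l^{d-2}/(d-2)!$ is the number of harmonics of degree $l$, and $\beta_{n,l}$ is the mean counting
measure of $\lfloor(n-l)/2\rfloor+1$ random points in $[0,1]$ with joint density proportional to
\begin{equation}\label{gas}
\prod_{i<j}(s_i-s_j)^2\prod_is_i^{l+\gamma-1}e^{-2nQ(s_i)} .
\end{equation}
If $l/n\to t\in(0,1)$, then $\beta_{n,l}/n\to\nu_t$ by the standard argument for such ensembles
\cite[Section~2.6]{AGZ}. Indeed, Jensen's inequality with products of a mollification of $\nu_t$ bounds the
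integral of \eqref{gas} below by $\exp(n^2(E_t(\nu_t)-o(1)))$. By truncation of the logarithms and uniqueness of
the maximizer, \eqref{gas} is at most $\exp(n^2(E_t(\nu_t)-c))$ whenever $n^{-1}\sum\delta_{s_i}$ lies
outside a given weak neighborhood of $\nu_t$. By dominated convergence and \eqref{mix}, the image of $\beta_n$ tends to
\[
2d(d-1)\int_0^1t^{d-2}\nu_t\,dt=d\int_0^1\tau^{d-1}\hat\omega_\tau\,d\tau=\gamma s^{\gamma-1}ds .
\]
Hence $\beta_n\to m$.

Now draw $M$ points with density $|\det\Phi|^2/M!$ with respect to $m^{\otimes M}$. The probability that
$|\det\Phi|<1$ is at most $1/M!$. The points form a determinantal process with intensity $M\beta_n$, so the
average of a continuous function $g$ over them has mean $\int g\,d\beta_n$ and variance at most $\|g\|^2_\infty/M$.
Typical realizations therefore have both properties.
\end{proof}

\section{Subexponential Bounds on Random Centers}\label{subexp}

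We shall move the points of $S_n$ to random centers while losing little in the determinant. The following
lemma makes this possible.

\begin{lemma}\label{mean}
\emph{(a)} For each $\eta>0$ there are $r,C>0$ and a probability measure $\nu$ supported in $B_\eta$, with a
bounded Riemann integrable density, such that for all $n$ and $p\in\cP_n$,
\[
\max_{B_r}\log|p|\le\int\log|p|\,d\nu+\eta n,\qquad \max_{B}\log|p|\le\int\log|p|\,d\nu+Cn .
\]
\emph{(b)} The functions $n^{-1}(\log|p|-\int_B\log|p|\,dm)$, where $n\ge1$ and $0\ne p\in\cP_n$, form a relatively
compact subset of $L^1(B)$.
\end{lemma}

\begin{proof}
(a) Let $\nu'=dt/(Lt)$ on $[e^{-L}\eta/d,\eta/d]$. Its potential $V(\zeta)=\int\log|t-\zeta|\,d\nu'(t)$ is continuous
on $\CC$, and $V(\zeta)-\log|\zeta|\to0$ at infinity. So $\Theta(x)=\sup_{\zeta\in\CC}|x-\zeta|e^{-V(\zeta)}$ is finite,
Lipschitz continuous, and at least $1$. Since $|1-t/\zeta|\ge|1-t/|\zeta||$,
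\[
V(\zeta)-\log|\zeta|\ge\frac1L\int_0^2\log|1-t|\,\frac{dt}t,
\]
and hence $\log\Theta(0)\le C/L$ with an absolute constant. Factorization gives
$\log|p(x)|\le\int\log|p|\,d\nu'+n\log\Theta(x)$ for univariate $p$ of degree at most $n$. Apply this in each variable,
with $\nu=(\nu')^{\otimes d}$, $L$ large and $r$ small.

(b) Factorization in one variable at a time gives
$\|\log|p(\cdot+y)|-\log|p|\|_{L^1([-2,2]^d)}\le Cn|y|^{1/2}$ for $|y|\le2$. The functions in question are therefore
bounded in $L^1(B_{3/2})$, and the Kolmogorov--Riesz theorem applies.
\end{proof}

With the notation of Definition~\ref{model}, put
\[
X^\lambda(R)=\{j+\xi_j:j\in\ZZ^d\cap B_R,\ U_j\le\lambda\},\qquad A_\lambda=(\lambda\,d!\,|B|)^{-1/d}.
\]
Then $|X^\lambda(An)|/M\to(A/A_\lambda)^d$ in probability, so $A_\lambda n$ is the critical radius.

\begin{proposition}\label{norming}
Let $\delta,\beta>0$ and $A>A_\lambda+\delta$. With probability tending to one as $n\to\infty$,
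\[
\max_{B_{\delta n}}|p|\le e^{\beta n}\max_{X^\lambda(An)}|p|\qquad\text{for all }p\in\cP_n .
\]
\end{proposition}

\begin{proof}
It suffices to prove the following claim. For any $A>A_\lambda$ and $\varepsilon,\beta\in(0,1)$ there is $r_0>0$ such that
the event
\[
\cB:\quad\text{some $p$ of degree at most $(1-\varepsilon)n$ has }
\max_{X^\lambda(An)/(An)}|p|\le1\text{ and }\max_{B_{r_0}}|p|>e^{\beta n}
\]
has probability tending to zero. To deduce the proposition, apply the claim with a slightly larger $n$ and with
$A$ close to $A_\lambda$, at boundedly many points of $\ZZ^d$ whose neighborhoods cover $B_{\delta n}$.

From now on all sites and centers are divided by $An$. The counting measure of the retained sites in $B$,
divided by $M$, tends weakly in probability to $\kappa m$, where $\kappa=(A/A_\lambda)^d>1$.

\emph{Step 1: centers with a large determinant.} Fix a small $\eta>0$, with $\nu$ and $r\le\eta$ as in
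Lemma~\ref{mean}. Let $S'=(1-2\eta)S_n$. Take a grid of half-open cubes $I$ of diameter at most $r$, keep those that meet the
interior of $B_{1-2\eta}$, and choose $c_I\in I\cap B_{1-2\eta}$. Let $\nu_I$ be the translate of $\nu$ by $c_I$.
The fraction of $S'$ in $I$ tends to a number $\pi_I$ with $0<\pi_I\le(1-2\eta)^{-d}m(I)$. The density of
$\sum_Im(I)\nu_I$ with respect to $m$ is a Riemann sum for $\int d\nu=1$. So for small $\eta$ and small cubes there is
$\kappa'>1$ with
\[
\kappa'\sum_I\pi_I\nu_I\le\kappa m .
\]
Assign each retained site independently to at most one pool $J_I$, choosing $J_I$ with probability
$(\kappa'\pi_I/\kappa)\,d\nu_I/dm$, evaluated at the site. The counting measure of $J_I$, divided by $M$, then tends weakly in
probability to $\kappa'\pi_I\nu_I$. Discarding an event of vanishing probability, we condition on retained sites and pools
for which this convergence holds. The $\xi_j$ remain independent.

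Replace the points of $S'$ one at a time, in a fixed order. A point in $I$ is replaced by the center whose site is
drawn uniformly from the unused sites of $J_I$. At least $cM$ such sites remain at every step. Hence, given the
past, the new center has a density bounded independently of $n$. The unused sites form a uniformly random subset of $J_I$.
By Chebyshev's inequality, the conditional distribution of the new center therefore tends weakly to $\nu_I$ in probability,
uniformly over the steps.

As a function of the point being replaced, the unweighted determinant $\det[e_i(y)]$ is a polynomial $p\in\cP_n$,
determined by the past and almost surely nonzero. Weak convergence of uniformly bounded densities is uniform on compact
subsets of $L^1(B)$. By Lemma~\ref{mean}(b), the conditional mean of $\log|p|$ at the new center thus differs from
$\int\log|p|\,d\nu_I$ by $\mathcal O(n)$ always, and by $o(n)$ in probability. By Lemma~\ref{mean}(a), each step lowers the
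expected logarithm of the absolute value of the determinant by at most $(\eta+o(1))n$.

The initial dilation lowers this logarithm by at most $C\eta nM$, each point moves by $\mathcal O(\eta)$ in total, and
$u$ is uniformly continuous. For large $n$ we have therefore selected $M$ distinct centers $Y\subset B_{1-\eta/2}$ with
\begin{equation}\label{lower}
\EE\log|\det\Phi(Y)|\ge-(\epsilon_\eta+o(1))\,nM,\qquad\text{where }\epsilon_\eta\to0\text{ as }\eta\to0 .
\end{equation}

\emph{Step 2: an upper bound.} Apply Lemma~\ref{mean}(a) around $y\in B_{1-\eta/2}$ with an arbitrarily small parameter.
By Jensen's inequality and the continuity of $u$, we get $|p(y)|e^{-nu(y)}\le e^{o(n)}\|p\|_u$ for all $p\in\cP_n$, uniformly in $y$.
So all singular values of $\Phi(Y)$ are at most $e^{o(n)}$.

\emph{Step 3: one bad polynomial gives many.} By \eqref{umin} there is $\eta_0>0$ with
$\eta_0+\max_{B_{\eta_0}}u\le\beta/2$. Let $\nu^0,r_0,C^0$ be given by Lemma~\ref{mean}(a) for $\eta_0$, and put
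$l=\lfloor n\min\{\varepsilon,\beta/(4C^0)\}\rfloor$. Suppose that $\cB$ occurs with the polynomial $p$. For
$0\ne g\in\cP_l$, Jensen's inequality gives
\[
\log\|pg\|_u\ge\int\log|pg|\,d\nu^0-n\max_{B_{\eta_0}}u-C\ge\frac{\beta n}4+\log\max_B|g|-C .
\]
On the other hand, $|pg|e^{-nu}\le\max_B|g|$ on $Y$, because $u\ge0$. Since $p\cP_l\subset\cP_n$, at least
$\dim\cP_l\ge cM$ singular values of $\Phi(Y)$ are at most $C\sqrt Me^{-\beta n/4}$. Together with Step 2 this gives
$\log|\det\Phi(Y)|\le-c'nM$ on $\cB$ for large $n$, where $c'>0$ does not depend on $\eta$.
Comparison with \eqref{lower} yields $\limsup\PP(\cB)\le\epsilon_\eta/c'$. Let $\eta\to0$.
\end{proof}

\section{Uniform Bounds for the Growth Function}\label{unif}

For a finite set $Y$ let
\[
K(x,Y)=\sup\Big\{p(x)^2:p\in\cP_n,\ \sum_{y\in Y}p(y)^2\le1\Big\}\in(0,\infty].
\]
By \eqref{dual}, this is the squared norm of the least squares weights that recover the value at $x$.
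The \emph{leverage} $\ell(y,Y)$ of $y\in Y$ is the corresponding diagonal entry of the orthogonal projector of
$\RR^Y$ onto $\cP_n|_Y$. It equals the supremum of $p(y)^2/\sum_Yp^2$, and so
\begin{equation}\label{lev}
1-\ell(y,Y)=\frac1{1+K(y,Y\setminus\{y\})},\qquad\sum_{y\in Y}\ell(y,Y)=\dim\cP_n|_Y .
\end{equation}
Both $K$ and $\ell$ are nonincreasing in $Y$. We first show that the mean leverage at the origin is asymptotically no larger than
the average over all centers.

\begin{lemma}\label{leverage}
Let $A>A_\lambda$ and $\ell_n=\EE[\ell(\xi_0,X^\lambda(An))\mid U_0\le\lambda]$. Then
$\limsup\ell_n\le(A_\lambda/A)^d$.
\end{lemma}

\begin{proof}
Choose $\lambda'<\lambda$ with $A_{\lambda'}<A$, and then a small $\delta>0$. Let $Y=X^\lambda((A-\delta)n)$. Obtain $Y'$ from $Y$
by deleting the centers in $B_{\delta n}$ with $U_j>\lambda'$. Since $Y'\supset X^{\lambda'}((A-\delta)n)$,
Proposition~\ref{norming} shows that for any $\beta>0$, with probability tending to one,
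\begin{equation}\label{Yprime}
\max_{B_{\delta n}}|p|\le e^{\beta n}\max_{Y'}|p|\qquad\text{for all $p$ of degree at most }(1+\delta)n .
\end{equation}
Let $\varphi\ge0$ be a nonzero smooth function supported in $B_{\delta/2}$. If its $C^2$ norm is small, then for
$x,y\in B_A$,
\[
0<g_x(y):=1+\frac3\delta\nabla\varphi(x)\cdot(y-x)-\frac{|y-x|^2}{8A^2}
\le\exp\Big(\frac3\delta\big(\varphi(y)-\varphi(x)\big)\Big).
\]
Write $\varphi_n=\varphi(\cdot/n)$. Applying \eqref{Yprime} to $p(y)g_{x/n}(y/n)^{\lfloor\delta n/3\rfloor}$, we obtain
\begin{equation}\label{tilt}
|p(x)|e^{n\varphi_n(x)}\le Ce^{\beta n}\max_{Y'}|p|e^{n\varphi_n},\qquad x\in B_{\delta n},\quad p\in\cP_n .
\end{equation}
Let $F_Y(s)$ be the logarithm of the determinant of the quadratic form $\sum_Ye^{2sn\varphi_n}p^2$ in a fixed basis of $\cP_n$.
It is convex in $s$ by the Cauchy--Binet formula. Its derivative is $2n$ times the sum of the values of $\varphi_n$, each multiplied by a
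weighted leverage in $[0,1]$. For large $n$, \eqref{tilt} gives $F_Y(1)\le F_{Y'}(1)+3\beta nM$, and clearly
$F_Y(0)\ge F_{Y'}(0)$. Therefore
\[
2n\sum_{y\in Y}\varphi_n(y)\ell(y,Y)=F_Y'(0)\le F_Y(1)-F_Y(0)\le2n\sum_{y\in Y'}\varphi_n(y)+3\beta nM .
\]
If $|j|\le\delta n$, all sites of $Y$ are within distance $An$ of $j$. By monotonicity and translation invariance,
$\EE[\ell(j+\xi_j,Y)\mid U_j\le\lambda]\ge\ell_n$. Take expectations, divide by $2n^{d+1}$, and use
$\varphi_n(j+\xi_j)=\varphi_n(j)+\mathcal O(1/n)$. This gives
$\lambda\ell_n\int\varphi\le\lambda'\int\varphi+C\beta+o(1)$. Let $\beta\to0$, and let $\lambda'/\lambda$ decrease to
$(A_\lambda/A)^d$.
\end{proof}

Next we show that the points where $K$ is bounded are spread out at small scales.

\begin{lemma}\label{thick}
Let $A>A_\lambda$. There are $\delta,c,C>0$ such that for all large $n$ and every nonempty
$J\subset\ZZ^d\cap B_{\delta n}$, with probability at least $1-C/|J|$,
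\[
\big|\{x\in J+\supp\psi:K(x,X^\lambda(An))\le C\}\big|\ge c|J| .
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $\lambda<1$. Choose $\lambda_1<\lambda$ and $\delta>0$ with $A-\delta>A_{\lambda_1}$. For
$s\in[\lambda_1,\lambda]$ put
\[
T_s=\sum_{j\in J,\ U_j\le s}\big(1-\ell(j+\xi_j,X^s(An))\big).
\]
Lemma~\ref{leverage}, monotonicity and translation invariance give $\EE T_s\ge c_1|J|$ with $c_1>0$.

Inserting a center $y$ lowers the other leverages. By \eqref{lev}, their total decrease is at most the leverage of $y$.
Hence the difference $D_j$ between the values of $T_s$ with and without the site $j$ lies in $[0,1]$, whether or not $j\in J$.
The Efron--Stein inequality \cite[Theorem~3.1]{BLM} and differentiation in the retention probability yield
\[
\Var T_s\le\sum_j\EE D_j^2\le\sum_j\EE D_j=\frac d{ds}\EE T_s .
\]
Since $0\le T_s\le|J|$, there is $s\in[\lambda_1,\lambda]$ with $\Var T_s\le|J|/(\lambda-\lambda_1)$. Fix this $s$.

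Let $X=X^s(An)$, and let $X_j$ be $X$ with the site $j$ omitted. Put
\[
Z_j(Y)=\int\frac{\psi(\xi)\,d\xi}{1+K(j+\xi,Y)},\qquad Z=\sum_{j\in J}Z_j,\qquad c_2=\frac{c_1(1-\lambda)}2 .
\]
Let $\cB$ and $\cB_j$ be the events $Z(X)\le c_2|J|$ and $Z(X_j)\le c_2|J|$. Then $\cB\subset\cB_j$, and $X_j$ is independent of
$(U_j,\xi_j)$ and equals $X$ when $U_j>s$. Thus, by \eqref{lev},
\[
\EE[T_s\one_\cB]\le\sum_{j\in J}\EE[Z_j(X_j)\one_{\cB_j}]
\le\frac1{1-s}\EE[Z(X)\one_\cB]\le\frac{c_1}2|J|\,\PP(\cB).
\]
It follows that $\frac{c_1}2|J|\PP(\cB)\le\EE[(\EE T_s-T_s)\one_\cB]\le(\PP(\cB)\Var T_s)^{1/2}$, so $\PP(\cB)\le C/|J|$.
Outside $\cB$, the set where $1+K(x,X)\le2/c_2$ has measure at least $c_2|J|/2$ with respect to the bounded density
$\sum_{j\in J}\psi(x-j)$. Passing from $s$ to $\lambda$ can only decrease $K$.
\end{proof}

The last ingredient is a deterministic estimate of Logvinenko--Sereda type that allows growing gaps. We use two Remez inequalities.
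If $E$ is a measurable subset of a convex body $V$, then \cite{BG}
\begin{equation}\label{remez}
\max_V|p|\le(4d|V|/|E|)^n\sup_E|p|,\qquad p\in\cP_n .
\end{equation}
If $g$ is entire, $g(0)\ne0$, $|g(\zeta)|\le e^\Lambda|g(0)|$ for $|\zeta|\le4L$, and $E\subset[0,L]$ is measurable, then
\cite[Lemma~1]{Ko}
\begin{equation}\label{kov}
|g(0)|\le(CL/|E|)^{\Lambda/\log2}\sup_E|g| .
\end{equation}

\begin{lemma}\label{LS}
Fix $\delta,c,r>0$, $L_0\ge1$ and $k$, and put $L(x)=L_0+|x|^{2/3}$. There is $C$ such that the following holds for
all large $n$. If $|E\cap(x+B_{L(x)})|\ge cL(x)^d$ for all $x\in B_{\delta n}$, then
\[
|\partial^\alpha p(z)|\le C\sup_E|p|,\qquad p\in\cP_n,\quad z\in B_r,\quad|\alpha|\le k .
\]
\end{lemma}

\begin{proof}
Assume $|p|\le1$ on $E$. The Vitali covering lemma gives $|E\cap B_{2\delta n}|\ge c'n^d$. By \eqref{remez} with
$V=B_{2|x|}$, there is $C'$ such that $|p(x)|\le(C'|x|/n)^{dn}$ for $|x|\ge\delta n$. Put
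\[
G(x)=\Big(\frac{\sin(C'|x|/n)}{C'|x|/n}\Big)^{dn},\qquad F=pG .
\]
Then $|F|\le1$ on $E$ and outside $B_{\delta n}$. On each real line, $F$ is bounded and entire of type at most $\sigma=dC'$.

Let $x_0$ maximize $|F(x)|e^{-|x|^{3/4}}$. If $|x_0|\ge\delta n$, the maximum is at most $1$. Otherwise, note that
$|F(x_0+tv)|\le|F(x_0)|e^{|t|^{3/4}}$ for every unit vector $v$ and real $t$. The Poisson integral majorant for
$\log|F|$ in the upper and lower half-planes gives
\[
|F(x_0+\zeta v)|\le|F(x_0)|\exp(\sigma|\zeta|+C|\zeta|^{3/4}),\qquad\zeta\in\CC .
\]
By integration in polar coordinates, there is a $v$ for which $\{t\in[0,L(x_0)]:x_0+tv\in E\}$ has measure at least
$c''L(x_0)$. So \eqref{kov} gives $|F(x_0)|\le e^{CL(x_0)}$. Since $CL(x)-|x|^{3/4}$ is bounded above, we conclude in both cases that
$|F(x)|\le Ce^{|x|^{3/4}}$ on $\RR^d$.

The Poisson majorant now bounds $F(z+\zeta v)$ for $z\in B_r$ and $|\zeta|\le1$. As $n\to\infty$, the entire function $G$ tends to $1$
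uniformly on bounded subsets of $\CC^d$. Cauchy's estimates bound the directional derivatives of $p=F/G$ at $z$, and polarization
bounds the mixed ones.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{main}
Let the centers form a perturbed grid with spacing $h$, or a Poisson process of intensity $h^{-d}$. Denote by $X_{z,N}$ the set of
the $N$ centers nearest to $z$.

\emph{(a)} For all $\kappa>1$, $k\ge0$, $\mu\ge0$ and $r,\varepsilon>0$ there is a constant $C$, independent of $q$ and $h$,
with the following property. If $q>k$ and $N\ge\kappa\dim\Pi^d_q$, then with probability at least $1-\varepsilon$, for all
$z\in B_{rh}$ and $|\alpha|\le k$ there is a formula for $\partial^\alpha f(z)$ on $X_{z,N}$ that is exact of order $q$ and
satisfies \eqref{goal}.

\emph{(b)} If $q>k$ and $N<\dim\Pi^d_q$, then for fixed $z$ there is almost surely no formula of order $q$ for $Df(z)$ on $X_{z,N}$.
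\end{theorem}

\begin{proof}
(a) By scaling assume $h=1$, and put $n=q-1$. Any $M$ distinct centers are almost surely unisolvent for $\cP_n$.
So for each fixed $n$ the best constant in \eqref{goal} is almost surely finite, and it suffices to treat large $n$.

Consider first a perturbed grid. Choose $A>A_\lambda$ with $(A/A_\lambda)^d<\kappa$. By the law of large numbers, with probability
tending to one, $X_{z,N}$ contains $Y=X^\lambda(An)$ for all $z\in B_r$. Choose $\vartheta>0$ with $A/(1+\vartheta)>A_\lambda$.
We apply Lemma~\ref{thick} with degree $n'=n+\lfloor\vartheta n\rfloor$ and with $A/(1+\vartheta)$ in place of $A$.

Let $L_0$ be large. To each $x\in B_{\delta n'/2}$ attach the dyadic cube that contains it and has side length in
$[L(x)/8d,L(x)/4d)$. The set $J$ of sites in this cube satisfies $J+\supp\psi\subset x+B_{L(x)}$ and $|J|\ge cL(x)^d$, and
$J\subset B_{\delta n'}$ for large $n$. On each cube $L$ is constant up to a bounded factor, so the distinct cubes have bounded overlap.
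The probability that the conclusion of Lemma~\ref{thick} fails for one of them is therefore at most
\[
\sum_J\frac C{|J|}\le C\int_{\RR^d}L(x)^{-2d}dx\le CL_0^{-d/2}.
\]
Fix $L_0$ so that this is at most $\varepsilon/2$. Outside this event, Lemma~\ref{LS} applies to the set where $K(\cdot,Y)\le C$, and gives
\begin{equation}\label{l2}
|\partial^\alpha p(z)|\le C\Big(\sum_{y\in Y}p(y)^2\Big)^{1/2},\qquad p\in\cP_{n'},\quad z\in B_r,\quad|\alpha|\le k .
\end{equation}

To obtain \eqref{goal}, fix an integer $i\ge\mu+d$, and let $l$ be the largest odd integer with $il\le\vartheta n$. The function
\[
g(x)=\Big(\frac{\sin(l\arcsin s)}{ls}\Big)^i,\qquad s=\frac{|x-z|}{2An},
\]
is a polynomial in $x$ of degree at most $\vartheta n$. It satisfies $g(z)=1$, and $|g(x)|\le\min\{1,(C/|x-z|)^i\}$ for $s\le1$.
By Bernstein's inequality, its derivatives of order at most $k$ at $z$ are bounded independently of $n$. If $p\in\cP_n$ and
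$|p(y)|\le(1+|y-z|)^\mu$ on $Y$, then $\sum_Y(pg)^2\le C$. Now \eqref{l2} for $pg$ and the Leibniz rule give
$|\partial^\alpha p(z)|\le C$. By the duality \eqref{dual}, there is a formula on $Y$ satisfying \eqref{goal}.

For a Poisson process, partition $\RR^d$ into cubes of side $s$ and choose one center at random in each nonempty cube.
The chosen centers form a perturbed grid with spacing $s$ and $\lambda=1-e^{-s^d}$. Take $s$ small and $A$ close to $A_\lambda$,
so that $(s^d/\lambda)(A/A_\lambda)^d<\kappa$. Then $X_{z,N}$ contains $sX^\lambda(An)$ for all $z\in B_r$ with probability tending to one,
and the preceding argument applies.

(b) The space $V=\{p\in\Pi^d_q:Dp(z)=0\}$ has dimension at least $N$. Almost surely, the evaluations at any $N$ distinct centers are
linearly independent on $V$. Exactness on $V$ then forces $w=0$, which is not exact on $\Pi^d_q$.
\end{proof}

By translation invariance, the ball $B_{rh}$ may be placed anywhere, and $z$ may be one of the centers in it.

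\begin{remark}\label{runge}
No similar bound holds on the whole stencil. Scale its ball to $B$, with $N\approx\kappa M$. With probability tending to one,
the cap $\{x\in B:x\cdot v>1-\delta\}$, $|v|=1$, contains $\mathcal O(\delta^{(d+1)/2}M)$ centers. So a nonzero polynomial $g$ of degree
$l=\mathcal O(\delta^{1/2+1/(2d)}n)$ vanishes on them. By \eqref{remez}, its maxima on $B$ and on the cap of height $\delta/2$ differ by a factor
at most $(C/\delta)^{dl}$. Multiply $g$ by the Chebyshev polynomial of degree $n-l$ in $x\cdot v$ for the interval $[-1,1-\delta]$,
which exceeds $e^{c\sqrt\delta n}$ on the smaller cap. For small fixed $\delta$, the maximum of the product on $B$ is exponentially larger than its
maximum on the centers. This holds for every fixed $\kappa$.
\end{remark}

\begin{remark}
The perturbation cannot be omitted. All points of $h\ZZ^d$ in a ball of radius less than $(q-1)h/2$ lie on $q-1$ parallel planes.
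If $z$ is on none of them, even $f(z)$ cannot be recovered with order $q$. Hence the unperturbed grid requires asymptotically
$\kappa\ge d!\,|B|/2^d$ at such points. This is $\pi/2$ for $d=2$ and $\pi$ for $d=3$.
\end{remark}

\section{Possible Applications}\label{appl}

The formulas of Theorem~\ref{main} can be computed by the usual minimization procedures.

\begin{corollary}\label{ls}
Under the assumptions of Theorem~\ref{main}\emph{(a)}, let $h\le1$ and $|c_\alpha(z)|\le1$. With probability at least $1-\varepsilon$,
\[
\rho_{q,D}(z,X_{z,N},\dnorm_{1,\mu})\le Ch^{\mu-k}.
\]
Moreover, the formula obtained by applying $D$ to the least squares fit from $\Pi^d_q$ with weights
$\theta_j=(1+|x_j-z|/h)^{-2(\mu+d)}$ satisfies \eqref{goal} with $|\alpha|$ replaced by $k$. The constants are independent of $q$ and $h$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{goal} and \eqref{dual}. The least squares formula minimizes $(\sum_jw_j^2/\theta_j)^{1/2}$ among
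the exact formulas \cite[Section~5]{DS}. By Theorem~\ref{main} with exponent $\mu+d$, this minimum is at most $Ch^{-k}$.
Apply the Cauchy--Schwarz inequality, noting that the sum of $(1+|x-z|/h)^{-2d}$ over all centers $x$ is bounded in probability,
uniformly in $h$ and $z\in B_{rh}$.
\end{proof}

We mention two consequences for meshless finite difference methods. Both hold with probability at least $1-\varepsilon$ for
$N=\lceil\kappa\dim\Pi^d_q\rceil$.

\begin{itemize}
\item The order can be raised without a growing penalty. For a fixed integer $\mu>k$, \eqref{err} bounds the error by
$Ch^{\mu-k}|f|_{\infty,\mu,\Omega}$ for every $q\ge\mu$, and errors in the data are amplified by at most $Ch^{-k}$. In particular, at interior
points the rule $N=2\dim\Pi^d_q$ is sufficient for the above formulas, and any factor greater than one could replace the $2$.
\item The formulas are spectrally accurate. If $f$ is analytic near $z$, then $|f|_{\infty,q,\Omega}\le Cb^q$ for some $b$ and a fixed ball $\Omega$
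about $z$. The stencil radius is at most $Cqh$, so \eqref{err} bounds the error by $Ch^{-k}(Cbqh)^q$. Taking $q$ to be a small multiple of $1/h$ gives an error
$\mathcal O(e^{-c/h})$ with $\|w\|_1\le Ch^{-k}$. By Theorem~\ref{det}, the same rate holds with certainty on arbitrary centers of fill distance $h$.
\end{itemize}

The results concern individual interior formulas. They do not imply stability of the assembled system matrix, and they do not cover
one-sided stencils. The constant in Theorem~\ref{main} is not explicit, and the behavior for $N=(1+o(1))\dim\Pi^d_q$ remains open.

\end{document}
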